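\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem*{thmMM}{Theorem of Marín and Mattei}
\newtheorem*{thmT}{Theorem of Teyssier}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newcommand{\F}{\mathcal F}
\newcommand{\E}{\mathcal E}
\newcommand{\Sep}{\mathcal S}
\newcommand{\B}{\mathbb B}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{A characterization of the presentable germs\\ of foliations of the complex plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

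\begin{document}
\maketitle

\begin{abstract}
We determine all germs of singular holomorphic foliations of $(\C^2,0)$ whose leaves are incompressible in the complement of finitely many separatrices. They are those for which, in the minimal reduction, the strong separatrix of each saddle-node either is transverse to the exceptional divisor or starts an unbranched chain of invariant components. The same condition characterizes presentable foliations, for which the monodromy of Marín and Mattei is defined. This answers a question left open by Teyssier, who gave a stronger sufficient condition and examples of compressible foliations.
\end{abstract}

\section{Introduction}

Let $\Sep=\{f=0\}$ be a germ of reduced curve at the origin of $\C^2$, and let $\B$ be a Milnor ball for it. By Milnor's fibration theorem \cite{Mil}, the fundamental group of a nearby level curve of $f$ injects into that of $\B\setminus\Sep$. One may ask whether the leaves of an arbitrary germ of singular holomorphic foliation $\F$ behave in the same way, with separatrices in the role of $\Sep$.

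\begin{defn}
Let $\Sep=\{f=0\}$ be a finite union of separatrices. Let $U$ be a neighbourhood of $\Sep\cap\B$ inside a Milnor tube $\B\cap\{|f|<\eta\}$, such that the inclusion induces an isomorphism of fundamental groups once $\Sep$ is removed. The foliation is \textbf{incompressible in $(U,\Sep)$} if $\pi_1(L)\to\pi_1(U\setminus\Sep)$ is injective for every leaf $L$ of $U\setminus\Sep$. It is \textbf{incompressible} if such a pair exists, and \textbf{compressible} otherwise.
\end{defn}

\begin{thmMM}[\cite{MM08,MM14}]
If the reduction of $\F$ contains no saddle-node and no non-linearizable saddle of irrational index, then $\F$ is incompressible.
\end{thmMM}

When $\F$ is incompressible, the leaves lifted to the universal cover of $U\setminus\Sep$ are simply connected. The action of the deck group on the space of these leaves is the \textbf{monodromy}, on which the topological classification of \cite{MM12} rests; see \cite{MMS} for a survey. To make this space a (possibly non-Hausdorff) Riemann surface one needs suitable transversals. By a transversal we mean a connected complex curve embedded in $U\setminus\Sep$, not necessarily closed, and transverse to the leaves.

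\begin{defn}\label{def:pres}
A transversal is \textbf{$1$-connected} if, in the universal cover of $U\setminus\Sep$, each leaf meets each of its lifts at most once. The foliation is \textbf{presentable} if it is incompressible in some $(U,\Sep)$ and there is a family of $1$-connected transversals which meets every leaf of $U\setminus\Sep$, and of which a finite subfamily meets every leaf passing close enough to the origin.
\end{defn}

This notion is due to Teyssier \cite{Tey}, who states it with a single, possibly reducible, curve. The curve built in \cite[\S7]{Tey} contains sectors and is shown to saturate a neighbourhood of the singularity. Definition~\ref{def:pres} is the precise form in which we understand it.

Teyssier calls $\F$ \textbf{strongly presentable} if no saddle-node of the minimal reduction has its strong separatrix in the exceptional divisor.

\begin{thmT}[\cite{Tey}]
Strongly presentable foliations are presentable. There exist compressible foliations.
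\end{thmT}

The characterization of presentable foliations is left open in \cite{Tey}. The purpose of this article is to give it.

\subsection{Statement of the main results}

Let $E$ be the minimal reduction of $\F$, and $\E=E^{-1}(0)$. The \textbf{special points} of an invariant component $D$ of $\E$ are the singular points of $E^*\F$ on $D$ and the points where $D$ meets a dicritical component. Their number is the \textbf{valence} $v(D)$.

\begin{defn}
Let $p$ be a saddle-node of $E^*\F$. If its strong separatrix lies in $\E$, the \textbf{strong side} of $p$ is the connected component of $\E\setminus\{p\}$ containing the punctured strong separatrix. Otherwise the strong side is empty. The saddle-node is \textbf{terminal} if all components of its strong side are invariant and have valence $2$.
\end{defn}

Thus $\F$ is strongly presentable when all strong sides are empty. A finite union $\Sep$ of separatrices is \textbf{adapted} if it contains all isolated separatrices and each dicritical component meets the rest of $E^{-1}(\Sep)$ in at least two points. Every finite union of separatrices is contained in an adapted one. We write $\B_\eps$ for the ball of radius $\eps$.

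\begin{thmA}
If all saddle-nodes are terminal, then $\F$ is presentable. More precisely, for every adapted $\Sep$ and every small $\eps$, the leaves are incompressible in $\B_\eps\setminus\Sep$, and $U$ can be any Milnor tube of $\B_\eps$.
\end{thmA}

\begin{thmB}
Suppose that some saddle-node is not terminal. Let $\Sep$ be any finite union of separatrices and $U$ any neighbourhood of the origin. Then there are loops in leaves of $U\setminus\Sep$, arbitrarily close to the origin, which are null-homotopic in $U\setminus\Sep$ but not in their leaves.
\end{thmB}

Together they give the characterization.

\begin{thmC}
For any germ of singular holomorphic foliation $\F$ of $(\C^2,0)$, dicritical or not, the following are equivalent:
\begin{enumerate}
\item $\F$ is incompressible;
\item $\F$ is presentable;
\item every saddle-node of the minimal reduction of $\F$ is terminal.
\end{enumerate}
\end{thmC}

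So these properties depend only on the combinatorics of the reduction and on the position and orientation of its saddle-nodes. The holonomy groups and the convergence of the weak separatrices do not enter the criterion.

\subsection{Structure of the article and outline of the proofs}

Section~\ref{sec:not} fixes notation. The proofs rely on the classical facts recalled there, and not on the two theorems quoted above.

\subsubsection{Theorem A is proved in Sections \ref{sec:local} to \ref{sec:trans}}

We cut a small ball into blocks, as Marín and Mattei do. The local deformations of Section~\ref{sec:local} follow directions in which a coordinate decreases along the leaves, an idea taken from their collars and from the stability beams of \cite{Tey}. They push a loop away from the terminal saddle-nodes.

We do not build neighbourhoods whose blocks fit together exactly. By the maximum principle it is enough to contract small loops in the leaves of a fixed larger ball. We do this block by block, and a separation argument in the leaf prevents the loop from growing in the process.

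\subsubsection{Theorem B is proved in Section \ref{sec:comp}}

The ``immovable paths'' of \cite{Tey} define a map $T$ on a sector of a transversal. We carry $T$ to a component of valence at least $3$ and take commutators with the holonomy there. This gives two maps close to the identity, realized by paths that are trivial in the ambient space. A general lemma shows that some non-trivial word in two such maps has a fixed point. The corresponding loop is essential in its leaf. In \cite[\S8]{Tey} such loops came from relations imposed on specially constructed examples.

Section~\ref{sec:ex} gives two explicit examples.

\section{Notation and background}\label{sec:not}

\subsection{Reduced singularities}

In the reduction \cite{Sei}, the dicritical components are pairwise disjoint, free of singular points and everywhere transverse to the foliation. If $\F$ is already reduced we blow up once; the saddle-node that may appear is terminal. A \textbf{corner} is a point where two components of $\E$ meet.

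A non-degenerate singularity is given near the closed unit bidisc by
\begin{equation}\label{eq:nd}
x\,dy=\lambda y\,(1+a(x,y))\,dx,\qquad xy\mid a,\qquad \lambda\notin\mathbb Q_{\ge0},
\end{equation}
with $\sup|a|$ as small as we wish. It is a \textbf{saddle} if $\lambda<0$ and a \textbf{node} if $\lambda>0$. For a node we take $a=0$. The indices along $\{y=0\}$ and $\{x=0\}$ are $\lambda$ and $1/\lambda$. A saddle with rational index is linearizable if and only if its holonomy along either separatrix has finite order \cite{MaMo}.

A saddle-node is given for $|x|\le\rho$, $|y|\le1$ by Dulac's form (see \cite{MR})
\begin{equation}\label{eq:sn}
x^{k+1}dy=(y+x^kb(x,y))\,dx,\qquad b(0,0)=0.
\end{equation}
The \textbf{strong separatrix} $\{x=0\}$ has index $0$. Its holonomy is tangent to the identity and different from it. The saddle-node is \textbf{convergent} if it has a second, \textbf{weak}, separatrix. In that case we take this separatrix to be $\{y=0\}$, so that $y\mid b$.

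The holonomy along a separatrix of index $c$ has multiplier $e^{2\pi ic}$. The indices along an invariant component $D$ add up to $D\cdot D$, and $\F$ has at least one separatrix \cite{CS}.

\subsection{Blocks and walls}

Fix an adapted curve $\Sep=\{f=0\}$ and a Milnor ball $\B$, and put $\B^*=\B\setminus\Sep$. All charts are taken in $E^{-1}(\B)$. The \textbf{size} of a point $m$ is $\|E(m)\|$; locally it is comparable to a monomial in the equations of $\E$. Let $M_\eps=E^{-1}(\B_\eps\setminus\Sep)$. Its inclusion in $\B^*$ is a homotopy equivalence.

Let $p$ be a special point of an invariant component $D$, and let $t$ be the local coordinate at $p$ that parametrizes $D$. At a dicritical corner we use coordinates in which the leaves are coordinate lines. The \textbf{wall} $W_{D,p}$ is the hypersurface $\{|t|=\mathrm{const}\}$. The constant is $1$, except at a saddle-node, where we use the \textbf{weak wall} $\{|x|=\rho\}$ and the \textbf{strong wall} $\{|y|=r\}$, with $\rho$ and $r$ small. In each wall $W$ we fix a \textbf{base transversal} $\Sigma_W=\{t=\mathrm{const}\}$. The traces of the leaves on a wall are graphs over $\arg t$, and their segments are called \textbf{arcs}.

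For small $\eps$ the walls cut $M_\eps$ into \textbf{blocks}, arranged along a tree. This is the usual plumbing decomposition (see \cite{MM08,MM14}). Walls have the homotopy type of a torus, and there are three kinds of blocks.
\begin{itemize}
\item The regular block $R_D$ fibres in punctured discs, transversally to the leaves, over the complement $D^*$ in $D$ of discs around the special points. The fibration agrees with $t$ on the walls, and $R_D\simeq D^*\times\mathbb S^1$.
\item The block $B_p$ of a singular point has the homotopy type of a torus, or of a circle if $p$ is a divergent saddle-node.
\item The block $B_K$ of a dicritical component $K$ has the homotopy type of the product of a circle with a sphere having at least two holes. Its leaves are punctured discs.
\end{itemize}
A meridian of a component of $\E$ has infinite order in $\pi_1(\B^*)$, since $df/f$ has a non-zero period on it.

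We say that a construction turns \textbf{small} paths into small paths if, for each $\eps>0$, there is $\eps'>0$ such that paths of size $<\eps'$ give paths of size $<\eps$. \emph{No bound is imposed on the length of the paths.} For instance, lifting a path of bounded length from $D^*$ to a leaf multiplies the size by a bounded factor. Hence a homotopy in $D^*$ whose tracks have bounded length lifts to a small homotopy of any small leaf path. After a slight deformation in its leaf, a path crosses each hypersurface we consider finitely many times.

\subsection{Chains and dead branches}

The next observation is classical \cite{Cam}.

\begin{lem}\label{lem:cs}
Let $A$ be a connected union of invariant components whose crossing points are all saddles. Then $A$ has non-zero index at some other singular point.
\end{lem}

\begin{proof}
Since the dual graph is a tree, there are weights $n_C>0$ such that the index of $C$ at $C\cap C'$ is $-n_{C'}/n_C$. If all other indices vanished, $\sum n_CC$ would have zero intersection with every component of $A$. But the intersection form of $\E$ is negative definite.
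\end{proof}

\begin{lem}\label{lem:chain}
\begin{enumerate}
\item Leave a saddle-node along a strong separatrix contained in $\E$, and go on as long as the components have valence $2$. Each special point met is a non-linearizable saddle of rational index, or a saddle-node reached along its weak separatrix. The walk ends at a singular point that is not a corner, or on an invariant component of valence $\ge3$.
\item Start from an invariant component of valence $1$ and walk in the same way. One crosses linearizable saddles of rational index until one reaches a component of valence $\ge3$, a saddle that is not a corner, or a saddle-node along its weak separatrix. Near this chain the leaves are discs, each bounded by one closed curve in the last wall.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We show inductively that each component $D$ is entered at a point whose holonomy has infinite order and a root of unity as multiplier. This holds for the first one. It excludes $v(D)=1$. If $v(D)=2$, the other special point has the inverse holonomy, so it is a singular point of rational index. This index is non-zero by Lemma~\ref{lem:cs}, applied to the components visited since the last saddle-node. The point is therefore of one of the two stated kinds, and in both cases its other separatrix has a holonomy of the required type.

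(2) The argument is the same with holonomies of finite order. Lemma~\ref{lem:cs} also prevents the walk from ending on a second component of valence $1$. The leaves are discs in the first regular block, and each further block adds an annulus.
\end{proof}

If the chain in (2) reaches a component $D$ of valence $\ge3$ at a point $q$, it is a \textbf{dead branch}, and we call $q$ a \textbf{dead point} of $D$. The leaves near the branch are its \textbf{dead discs}. Their boundaries lie in $W_{D,q}$ and wind $m_q$ times around $q$, where $m_q$ is the order of the holonomy of $D$ at $q$.

We have $m_q\ge2$. Indeed, near the branch there is a holomorphic first integral vanishing exactly on the divisor. Contracting a $(-1)$-curve of the branch would therefore give a regular point or a saddle, contrary to minimality. So its components satisfy $C_j\cdot C_j\le-2$. Their indices $c_j$ at the exit points satisfy $c_1\le-2$ and $c_j=C_j\cdot C_j-1/c_{j-1}<-1$. Hence the index of $D$ at $q$ lies in $(-1,0)$.

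Let $P_D$ be the union of $R_D$ and of the blocks of the dead branches attached to $D$. Each branch contributes, up to homotopy, a solid torus whose meridian bounds a dead disc. If $a_q$ denotes the loop of $D^*$ around $q$, we obtain a morphism
\[
\pi_1(P_D)\longrightarrow G_D:=\Big\langle\, a_q\ \Big|\ \prod_q a_q=1,\ \ a_q^{m_q}=1\text{ for $q$ dead}\,\Big\rangle .
\]
By Lemma~\ref{lem:cs}, $D$ has a special point that is not dead. Eliminating its generator shows that $G_D$ is the free product of the non-trivial cyclic groups generated by the other $a_q$.

\subsection{The maximum principle}

\begin{lem}\label{lem:max}
Let $\varphi$ be $\|\cdot\|^2$ or $\log|f|$. A loop contained in $\{\varphi<c\}$ which is null-homotopic in its leaf $L$ is null-homotopic in $L\cap\{\varphi<c\}$.
\end{lem}

\begin{proof}
The universal cover of $L$ is a topological plane on which $\varphi$ is subharmonic. A Jordan curve in $\{\varphi<c\}$ bounds a disc on which $\varphi<c$. So the components of $\{\varphi<c\}$ in this plane are simply connected.
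\end{proof}

\section{Leaves near a single singularity}\label{sec:local}

\begin{defn}
A union $X$ of blocks \textbf{collapses} onto one of its boundary walls $W$ if the following hold.
\begin{itemize}
\item Every small leaf path in $X$ with endpoints on $W$ is homotopic in its leaf to a small path in $W$.
\item Every small leaf loop in $X$ is freely homotopic in its leaf to a small loop in $W$, or is null-homotopic in its leaf, or carries a non-zero period of $df/f$.
\end{itemize}
\end{defn}

A regular block of valence $2$ collapses onto either wall. If $X$ collapses onto $W$, and $X'$ is glued to $X$ along another wall onto which $X'$ collapses, then $X\cup X'$ collapses onto $W$.

\subsection{Non-degenerate singularities and dicritical components}\label{sub:nd}

Suppose $\lambda\notin\R_{>0}$ in \eqref{eq:nd}. Choose $\theta\in\C$ with $\re\theta>0>\re(\lambda\theta)$, and consider the real flow along the leaves
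\[
\dot x=\theta x,\qquad \dot y=\lambda\theta(1+a)y .
\]
For small $a$, $|x|$ increases and $|y|$ decreases at exponential rates bounded above and below. The bidisc minus its axes is thus swept out by \textbf{segments} going from $\{|y|=1\}$ to $\{|x|=1\}$. At a corner, $-\log(\text{size})$ is comparable all along a long segment to its duration, so a segment containing a small point is small. If $\E=\{y=0\}$ locally, moving towards the wall decreases $|y|$. In both cases, sliding along segments retracts the block onto each of its walls by a leafwise deformation that keeps small paths small.

At a node, $|y|/|x|^\lambda$ is constant on the leaves. These are parametrized injectively by $\log x$ ranging in a half-plane, so they are simply connected. A small leaf path starting on a wall cannot reach the other wall, and it retracts radially onto the first.

The same retraction works in a dicritical block. There a loop in a leaf is either null-homotopic in it or a non-zero multiple of a meridian. So these two kinds of blocks collapse onto each of their walls, and \emph{no small leaf path crosses them from one wall to another}.

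\subsection{Saddle-nodes}

In \eqref{eq:sn} put $u=-1/(kx^k)$, so that $dy/du=y+x^kb$ and $|u|\ge R:=1/(k\rho^k)$. The rays of the $x$-disc on which $u>0$ are the \textbf{saddle rays}, and those on which $u<0$ are the \textbf{node rays}. The saddle rays cut the disc into \textbf{sectors}, each bisected by a node ray. Along a leaf path,
\begin{equation}\label{eq:var}
\frac{d|y|}{ds}\le \re(\dot u)\,|y|+C\,\frac{|\dot u|}{|u|}\,(|y|+\kappa|x|),
\end{equation}
where $\kappa=0$ in the convergent case and $\kappa=1$ otherwise. We use two moves, starting from a point $(x_0,y_0)$.
\begin{itemize}
\item \textbf{Rotation}: go along the circle $|u|=\mathrm{const}$ to the node ray of the sector. Here $\re u$ decreases and $\int|du|/|u|\le\pi$. So $|y|\le C'(|y_0|+\kappa|x_0|)$.
\item \textbf{Descent}: go along a saddle ray to the circle $|u|=R$. Here $\dot u=-1$. For small $\rho$ we get $|y|\le\max(|y_0|,\kappa\rho)$, and $|y|\le|y_0|e^{-s/2}$ in the convergent case.
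\end{itemize}
We take $r$ and $\rho$ so small that a descent followed by a rotation, starting from $|y|\le r$, stays in the chart. In the convergent case both moves multiply the size by a bounded factor, since $|x|$ grows only polynomially in $s$ during a descent.

The \textbf{standard path} of a point is its descent if it lies over a saddle ray. Otherwise it is its rotation, followed by the lift of the node ray out to $|u|=R$, when this lift exists.

\begin{prop}\label{prop:sn}
Let $\beta$ be a leaf path in $\{0<|x|\le\rho,\ |y|\le r\}$.
\begin{enumerate}
\item If $x\circ\beta$ is a null-homotopic loop of the punctured disc, then $\beta$ is a loop, and it is null-homotopic in its leaf.
\item If the weak separatrix lies in $\E$, the block collapses onto the weak wall. Moreover, if $\beta$ is small and reaches a saddle ray or the weak wall, then the standard path of its origin exists and is small.
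\end{enumerate}
\end{prop}

Part (1) is the incompressibility of a single saddle-node, first proved in \cite[Theorem~A]{Tey}.

\begin{proof}
At each point where $\beta$ crosses a saddle ray, insert a descent and its reverse. The path is now a concatenation of subpaths, each lying over one closed sector, with junctions over $|u|=R$. Rotate all the points of each subpath. This is a homotopy in the leaf. It replaces the subpath by a path over the node ray, preceded and followed by the rotations of its endpoints.

Apart from its two ends, the new path lies over the union $\Gamma$ of the circle $|u|=R$ and the node rays. Over an interval, a leaf path is homotopic within its image to a monotone one. So backtracks in $\Gamma$ can be cancelled in the leaf.

(1) The preimage of $\Gamma$ in the universal cover of the punctured disc is a tree. Hence the part of the path lying over $\Gamma$ cancels entirely. The two ends are then lifts of the same move with the same terminal point, so they coincide.

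(2) The deformation keeps small paths small. If the endpoints of $\beta$ are on the weak wall, each path over a node ray is closed and cancels, leaving a path in the wall. A loop that meets a saddle ray can be based on the wall by a descent. A loop that meets none is null-homotopic by (1). Finally, stop $\beta$ when it first reaches a saddle ray or the wall, and extend it by a descent if necessary. The deformed path then covers the standard path of its origin.
\end{proof}

\section{Incompressibility when all saddle-nodes are terminal}\label{sec:inc}

In this section and the next, all saddle-nodes are terminal. We prove the following statement.
\begin{equation}\label{eq:goal}
\text{\emph{A small leaf loop which is null-homotopic in $\B^*$ is null-homotopic in its leaf.}}
\end{equation}
By Lemma~\ref{lem:max}, this gives incompressibility in all small balls and in their Milnor tubes.

\subsection{Ends, cores, and reduction of the proof}\label{sub:red}

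Let $p$ be a saddle-node with non-empty strong side. By Lemma~\ref{lem:chain}, that side consists of regular blocks of valence $2$, saddle blocks, and saddle-node blocks entered through their weak walls. By Section~\ref{sec:local}, it collapses onto the strong wall of $p$.

\medskip\noindent\textbf{First exceptional case.} Suppose that some saddle-node $p$ has no weak separatrix contained in $\E$. Its strong side is then all of $\E\setminus\{p\}$, so every small loop can be pushed into $B_p$. The group $\pi_1(B_p)$ injects into $\pi_1(\B^*)$, because the other blocks have the homotopy type of the product of a torus and an interval. Proposition~\ref{prop:sn}(1) gives \eqref{eq:goal}.

\medskip
From now on every saddle-node $p$ has its weak separatrix in $\E$. Its \textbf{tail} is the union of $B_p$ and of the blocks of its strong side. The tail collapses onto the weak wall of $p$. By Lemma~\ref{lem:chain}(1), two tails are nested or disjoint. The \textbf{ends} are:
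\begin{itemize}
\item the maximal tails;
\item the nodal and dicritical blocks;
\item the remaining blocks of singular points that are not corners.
\end{itemize}
The \textbf{cores} are the connected components of the union of the other blocks. A core consists of regular blocks and of non-degenerate, non-nodal corner blocks. It has at least one boundary wall, because $\F$ has a separatrix.

A small leaf path that enters an end from a core can only come back through the same wall. Since the ends collapse, it suffices to prove \eqref{eq:goal} for loops contained in a core $Y$.

\medskip\noindent\textbf{Second exceptional case.} Suppose that some invariant component of valence $1$ does not belong to a dead branch. By Lemma~\ref{lem:chain}(2), $M_\eps$ consists of one core and one end, and the leaves of the core are discs. Then \eqref{eq:goal} is clear.

\medskip\noindent\textbf{General case.} Merge each dead branch into the corresponding $P_D$. Call \textbf{pieces} the resulting sets $P_D$ and the remaining blocks, and keep only the walls between pieces.

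Each such wall is $\pi_1$-injective in both adjacent pieces. This is clear for $B_p$ and $B_K$. For $P_D$ it holds because the meridian of $D$ has infinite order, and so does $a_q$ in $G_D$ when $q$ is not dead. By the theory of amalgamated products, $\pi_1(Y)$ injects into $\pi_1(\B^*)$. Moreover the universal cover $\tilde Y$ is a tree of universal covers of pieces, glued along simply connected \textbf{lifted walls}. It remains to prove the next proposition.

\begin{prop}\label{prop:core}
A small leaf path in $\tilde Y$ with both endpoints on the same lifted wall is homotopic in its leaf to an arc of that wall. A small leaf loop in $\tilde Y$ is null-homotopic in its leaf.
\end{prop}

\subsection{The case of one piece}

\begin{lem}\label{lem:piece}
Proposition~\ref{prop:core} holds for paths contained in one lifted piece, with small homotopies contained in that piece.
\end{lem}

\begin{proof}
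For a corner block, slide along the segments of \S\ref{sub:nd}.

Consider $P_D$. Excursions into dead branches lie in dead discs, so we may replace them by arcs. Choose a point $q_*$ that is not dead, and retract $D^*$ onto a bouquet of loops $a_q$, $q\ne q_*$. Move the endpoints of the path to the base transversal of their wall, and from there to the fibre over the vertex of the bouquet. These homotopies have bounded tracks.

The path is now the lift of a word $\omega$ in the $a_q^{\pm1}$, and its \emph{vertices} (the points between consecutive letters) are small. In $G_D$ we have $\omega=a^n$, where $a$ is the word representing the wall. It is either a free generator or $(\prod_{q\neq q_*} a_q)^{-1}$. For a loop, $n=0$.

Delete successively all subwords $a_q^{\pm1}a_q^{\mp1}$, and all subwords $a_q^{\pm m_q}$ with $q$ dead. Each lifts to a loop that bounds a small disc in the leaf. \emph{No new vertex is created.} The final word is a normal form in the free product $G_D$, so its syllables are those of $a^n$, up to factors $a_q^{\pm m_q}$. Hence the word $a^n$ lifts to a path with the same endpoints, whose vertices are among the original ones, and the two lifts are related by a small homotopy. A last homotopy with bounded tracks takes the lift of $a^n$ into the wall.
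\end{proof}

\subsection{Escape routes and proof of Proposition \ref{prop:core}}

Applying Lemma~\ref{lem:piece} repeatedly is not enough. Each application may increase the size, and the number of applications is unbounded. We show that the increases do not accumulate.

For each wall $W$ of $Y$, and each side of $W$ lying in $Y$, we fix an \textbf{escape route}. Leave $W$ on that side and move away from it in the finite tree of pieces, until a boundary wall of $Y$ or a piece with a single wall is reached. In the latter case the piece is some $P_D$ with at least two dead points, and $G_D$ is not cyclic. We then go round a loop of $D^*$ whose class is not a power of the class of the wall, come back to that wall, and go straight to a boundary wall of $Y$.

Starting from a point of $\Sigma_W$, the route is followed in the leaf by finitely many moves of three kinds: lifting a fixed path of some $D^*$, following a segment of a corner block, and sliding along a later wall to its base transversal. In $\tilde Y$ the route leaves each piece through a lifted wall other than the one by which it entered. So it never returns to its initial lifted wall, and it ends on $\partial\tilde Y$. Each move is small as soon as one of its points is small.

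Fix $\eps_1$ so small that the moves can be continued as long as their size is $<\eps_1$. Then choose $\eps_1>\eps_2>\eps_3>\eps_4$ as follows.
\begin{itemize}
\item Lemma~\ref{lem:piece} applies to paths of size $<\eps_2$, with homotopies of size $<\eps_1$.
\item An arc making at most one turn, and containing a point of size $<\eps_3$, has size $<\eps_2$.
\item A route which reaches a point of size $<\eps_4$ started at size $<\eps_3$.
\end{itemize}

\noindent\textbf{Claim.} \emph{Let $\beta$ be a leaf path of size $<\eps_4$ in $\tilde Y$ with endpoints on a lifted wall $\tilde W$. Then $\beta$ is homotopic in its leaf, through paths of $\tilde Y$ of size $<\eps_1$, to an arc $\alpha\subset\tilde W$ of size $<\eps_2$.}

\medskip
We argue by induction on the number of wall crossings, and we may assume that $\beta$ stays on one side of $\tilde W$. Its excursions out of the first piece are subpaths of $\beta$ with fewer crossings. Replace them by arcs of size $<\eps_2$. Lemma~\ref{lem:piece} then gives an arc $\alpha$, and a homotopy, of size $<\eps_1$. We must improve the bound on $\alpha$.

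Let $L$ be the leaf containing $\beta$ in the part of $\tilde Y$ of size $<\eps_1$. Lift $\alpha$ and $\beta$ to its universal cover, where they have the same endpoints. The component $\ell$ of the preimage of $\tilde W$ that contains $\alpha$ is a properly embedded line. The path $\beta$ lies in the closure $H$ of one side of $\ell$, and $H$ is a simply connected surface with boundary.

Let $m$ be an interior point of $\alpha$ lying over $\Sigma_W$. Follow the escape route from $m$ into $H$ for as long as its size is $<\eps_1$. It meets $\ell$ only at $m$. It either ends on $\partial H\setminus\ell$ or leaves every compact subset of $H$. The closed curve formed by $\alpha$ and $\beta$ is null-homologous in $H$, so its intersection number with the route is zero. Since $\alpha$, pushed slightly into $H$, crosses the route exactly once, the route must meet $\beta$. Therefore $m$ has size $<\eps_3$.

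Every point of $\alpha$ is within one turn of such a point $m$ or of an endpoint. So $\alpha$ has size $<\eps_2$, and the claim is proved.

For a loop of size $<\eps_4$, apply the claim to its excursions out of one piece that it meets, and then apply Lemma~\ref{lem:piece}. This proves Proposition~\ref{prop:core}, and with it \eqref{eq:goal}.\qed

\section{Transversals}\label{sec:trans}

We now finish the proof of Theorem~A. The number $\eps$ is small, and will be decreased finitely many times. Call a transversal \textbf{good} if no leaf path of size $<\eps$ joins two distinct points of one of its lifts to the universal cover of $\B^*$. A good transversal contained in a Milnor tube of $\B_\eps$ is $1$-connected there. So the following proposition suffices.

\begin{prop}\label{prop:trans}
\begin{enumerate}
\item Every point of $M_\eps$ lies on a good disc.
\item For each neighbourhood $U$ of the origin, finitely many good transversals contained in $U$ meet all the leaves of $U\setminus\Sep$ that pass close enough to the origin.
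\end{enumerate}
\end{prop}

\subsection{Base transversals}

Let $W$ be a boundary wall of a core $Y$. Then the small part of $\Sigma_W$ is good. Indeed, a small leaf path joining two points of one of its lifts can be pushed into $Y$.

In the general case, Proposition~\ref{prop:core} makes this path homotopic to an arc along which $\arg t$ has zero variation. Such an arc is constant. In the second exceptional case $\pi_1(Y)=\pi_1(\B^*)$, and $Y$ carries a holomorphic first integral whose logarithm is injective on each lift of $\Sigma_W$.

In the first exceptional case, paths are pushed into $B_p$ instead. By Proposition~\ref{prop:sn}(1), the transversals $\{x=\mathrm{const}\}$ of $B_p$ are good. In this case $B_p$ plays the part of the core below.

\subsection{Proof of (1)}\label{sub:discs}

A disc is good if the holonomy of a small path maps it injectively into a good transversal. A point of a core is joined by a small leaf path to $\Sigma_W$. For the other points we use induction on the number of blocks separating them from a core. In a regular block, or a non-degenerate non-nodal block, we simply move to the wall nearest the core.

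Let $m$ lie in a saddle-node block of a tail, and let $\tau$ be a disc around $m$ in $\{x=\mathrm{const}\}$. If $m$ is over a saddle ray, its descent takes it to the weak wall. Otherwise consider small leaf paths joining two points of a lift of $\tau$, and push them off the strong side.

If such a path reaches neither a saddle ray nor the weak wall, it stays over one sector, and its endpoints coincide by Proposition~\ref{prop:sn}(1). If it does reach one of them, the standard path of its origin is small. Should this happen for origins arbitrarily close to $m$, the standard path of $m$ exists and is small by continuity, and the induction hypothesis applies. In either case $\tau$ is good once shrunk.

Nodal and dicritical blocks are treated in the same way, with radial paths as standard paths. Their fundamental groups inject into $\pi_1(\B^*)$, and in their universal covers a leaf meets a lift of a small coordinate transversal at most once.

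\subsection{Proof of (2)}

Choose $\eps'<\eps$ with $\overline{\B}_{\eps'}\subset U$. By (1), the leaves meeting a given compact subset of $U\setminus\Sep$ are met by finitely many good discs. Start from a point close to the origin, and follow its leaf towards a core by the moves of \S\ref{sub:discs}. Stop if the size reaches $\eps'$. Two kinds of blocks need more care.

In a nodal or dicritical block, move radially outwards. Outside a fixed compact family, the leaves reach either a wall or a small punctured disc transverse to a branch of $\Sep$. Such a disc is good, because the small leaves through it stay in the block.

In a saddle-node block, rotate, and then follow the node ray, in the appropriate direction, until $|y|=r'$ or the weak wall is reached. Here $r'\ll r$ is fixed so small that these moves stay away from the points of $\Sep$ of size $\eps'$. For the block $B_p$ of the first exceptional case, replace the weak wall by a fixed small value of $|x|$, where we land on one of $k$ good transversals.

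We thus end in a fixed compact subset of $U\setminus\Sep$, or on one of finitely many good transversals, or over a node ray with $|y|=r'$ and $u<-2M$, where $M$ is as large as we like. In the last case, move along the leaf with $|y|=r'$ until $y=r'$. This changes $u$ by less than $4$, so we land on one of the half-strips
\[
\tau_c=\{y=r',\ \re u<-M,\ |\im u-c|<1\},\qquad c=-4,\dots,4,
\]
around that node ray. It remains to see that $\tau_c$ is good for large $M$.

Let $\beta$ be a small leaf path joining points $(u_1,r')$ and $(u_2,r')$ of a lift of $\tau_c$, pushed off the strong side. If the block has a weak wall, $\beta$ reaches neither this wall nor a saddle ray. Otherwise the standard path of its origin would be small, whereas $|y|$ grows exponentially along it and leaves the chart. So $x\circ\beta$ is homotopic to a path in the half-strip. For the block of the first exceptional case, the same conclusion follows from the injectivity of $\pi_1(B_p)$.

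Say $\re u_2\le\re u_1$. Lift from $(u_1,r')$ the path going vertically, then horizontally, from $u_1$ to $u_2$. By \eqref{eq:var} it stays in the block, and by Proposition~\ref{prop:sn}(1) it ends at $(u_2,r')$. Again by \eqref{eq:var}, $|y|$ cannot return to $r'$ after falling below $r'/2$. Hence $d\log y=(1+o(1))\,du$ along the whole path as $M\to\infty$. This gives
\[
u_2-u_1+o(|u_2-u_1|)\in2\pi i\Z .
\]
Since $|\im(u_2-u_1)|<2$, we get $u_1=u_2$, and $\beta$ is a null-homotopic loop. Theorem~A is proved.\qed

\section{Compressible foliations}\label{sec:comp}

\subsection{Fixed points of words}

Non-solvable groups of germs of $(\C,0)$ have elements with fixed points near $0$ \cite{BLL}. We need a statement for maps that are defined only on a sector and may be flat there, with no assumption on the group they generate. The use of iterated commutators goes back to Zassenhaus, and to Ghys \cite{Ghy} for diffeomorphisms.

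A \textbf{half-strip} is a set $\{\re z<-R,\ |\im z-c|<\delta\}$.

\begin{lem}\label{lem:fix}
Let $A_1,A_2$ be holomorphic on a half-strip $H$, with $A_j(z)=z+O(e^{\alpha\re z})$ for some $\alpha>0$. For every $R'$ there are a non-trivial reduced word $\omega$ in $A_1^{\pm1},A_2^{\pm1}$ and a point $z$ with $\omega(z)=z$, such that $z$ and its successive images under the letters of $\omega$ lie in $H\cap\{\re z<-R'\}$.
\end{lem}

\begin{proof}
After an affine change of $z$, assume $H=\{\re z<0,\ |\im z|<4\}$. On any narrower half-strip, each fixed word $\omega$ is defined far enough to the left. Put $d_\omega=\omega-\mathrm{id}$. All estimates below are for $\re z\to-\infty$.

Suppose the lemma is false. Then for $\omega\ne1$ the function $h=-\log|d_\omega|$ is positive and harmonic on $|\im z|<3$, far to the left. Harnack's inequality gives $|\nabla h|\le h$ on $|\im z|\le1$. Integrating along horizontal lines, we obtain
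\begin{equation}\label{eq:harnack}
|d_\omega'/d_\omega|=|\nabla h|=O(e^{-\re z})\qquad(|\im z|\le1).
\end{equation}

For any two words $\phi,\psi$,
\begin{equation}\label{eq:comm}
\phi\psi(z)-\psi\phi(z)=\big(d_\phi(\psi(z))-d_\phi(z)\big)-\big(d_\psi(\phi(z))-d_\psi(z)\big).
\end{equation}
By Cauchy's estimates, exponents of decay therefore add under commutators. The terms of the derived series of a free group of rank $2$ are non-abelian. So for any $M$ there are non-commuting words $\phi,\psi$ with $d_\phi,d_\psi=O(e^{M\re z})$. We take $M$ larger than an absolute constant, fixed below.

Let $\chi=(\psi\phi)^{-1}\phi\psi$. By \eqref{eq:harnack} and \eqref{eq:comm},
\[
d_\chi/d_\phi=O(e^{(M-1)\re z})\qquad(|\im z|\le3/4).
\]
The holomorphic function $\xi=\log(d_\chi/d_\phi)$ thus satisfies $\re\xi\le(M-1)\re z+O(1)$. Hence $|\xi'(t_n)|\ge M-2$ for some real sequence $t_n\to-\infty$.

By Bloch's theorem, if $M$ is large enough, $\xi$ maps a subdomain of $\{|z-t_n|<1/2\}$ biholomorphically onto a disc of radius $6$. The real part of its centre tends to $-\infty$. This disc therefore contains the closed unit disc centred at $-\log N+2\pi ij$, for some integers $N\ge1$ and $j$. Let $\Omega$ be the preimage of that unit disc.

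On $\Omega$ we have $N|d_\chi|\le e|d_\phi|=O(e^{Mt_n})$. By \eqref{eq:harnack}, $d_\chi$ varies by a factor $1+o(1)$ over such distances. By induction, the first $N$ iterates of $z\in\Omega$ under $\chi$ stay within $2N|d_\chi(z)|$ of $z$, and $\chi^N(z)-z=Nd_\chi(z)(1+o(1))$. Thus, uniformly on $\Omega$ as $n\to\infty$,
\[
\frac{\chi^N(z)-z}{\phi(z)-z}=\exp\big(\xi(z)+\log N-2\pi ij+o(1)\big).
\]
By Rouché's theorem the exponent vanishes at some point of $\Omega$. This point is fixed by $\phi^{-1}\chi^N$, and all its intermediate images are within $o(1)$ of it. The word $\phi^{-1}\chi^N$ is non-trivial, since $\chi$ lies in the commutator subgroup of the free group $\langle\phi,\psi\rangle$ and $\phi$ does not. This is a contradiction.
\end{proof}

\subsection{Closed curves in the walls}

Here $\F$ is arbitrary. Let $\hat L$ be the universal cover of a leaf of $M_\eps$, with $\eps$ small. It is a plane, in which the preimage of the walls is a locally finite union of disjoint circles and properly embedded lines.

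\begin{lem}\label{lem:circles}
If $v(D)\ge3$, every circle of $\hat L$ lying over a wall of $D$ bounds a dead disc.
\end{lem}

\begin{proof}
The circle bounds a compact disc $\Delta\subset\hat L$. The other circles cut $\Delta$ into compact \emph{cells}, each lying over one block. A cell over $R_C$ is a finite covering of $C^*$. There is no cell over a dicritical block.

No circle lies over a strong wall, since a germ tangent to the identity and different from it has no periodic orbit near $0$ other than $0$. Also, a cell over a singular block cannot have its whole boundary over one wall $\{|t|=\mathrm{const}\}$. Otherwise $\log|t|$ would be harmonic on the cell and constant on its boundary. So cells over singular blocks occur only at non-degenerate corners, and they are not discs.

A cell that is a disc therefore lies over a component of valence $1$. Follow the chain of Lemma~\ref{lem:chain}(2) from it. We do not meet $\partial\Delta$ inside the chain, and the chain cannot end at a block that carries no cell. So every disc cell belongs to a dead disc contained in $\Delta$.

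Suppose $\Delta$ is not a dead disc. Among the circles of $\Delta$ that are not contained in a closed dead disc, take an innermost one $c$. The cell just inside $c$ is not a disc, and its other boundary circles bound dead discs. So it is a covering, of some degree $d$, of a surface $C^*$ with $v(C)\ge3$. The special point under $c$ is not dead, and all the others are. Filling in the dead discs and computing the Euler characteristic gives
\[
1=d\Big(1-\sum_{q\text{ dead}}\big(1-1/m_q\big)\Big).
\]
The sum has at least two terms, each at least $1/2$. This is impossible.
\end{proof}

\subsection{The map produced by a non-terminal saddle-node}\label{sub:T}

Assume now that some saddle-node is not terminal. In proving Theorem~B we may enlarge $\Sep$ to an adapted curve and take $\B\subset U$. By Lemma~\ref{lem:max}, it suffices to find arbitrarily small leaf loops which are null-homotopic in $\B^*$, but not in their leaves of $M_\eps$, for a fixed small $\eps$.

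By Lemma~\ref{lem:chain}(1), the walk from our saddle-node reaches an invariant component $D$ with $v(D)\ge3$. Let $p$ be the last saddle-node of the walk. Between $p$ and $D$ there are only components of valence $2$ and saddles. Let $q_0$ be the point at which the walk enters $D$; possibly $q_0=p$. Put $W=W_{D,q_0}$ and $a=a_{q_0}$. The holonomy of $a$ has infinite order, and its multiplier is a root of unity, of order $n$ say.

Apply Lemma~\ref{lem:cs} to the union of $D$, its dead branches, and the chain from $p$ to $D$. The index at $p$ is zero, so $D$ has a special point other than $q_0$ which is not dead. Eliminating its generator, we get $G_D=\langle a\rangle*G'$ with $\langle a\rangle\cong\Z$. The group $G'$ is non-trivial because $v(D)\ge3$. Choose a loop $b$ of $D^*$ representing a non-trivial element of $G'$, and put $g=ba^nb^{-1}$. Then
\begin{equation}\label{eq:free}
\text{$a$ and $g$ freely generate a free subgroup of $G_D$,}
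\end{equation}
and the holonomy of $g$ is tangent to the identity.

Let $z$ be a logarithmic coordinate on the universal cover of $\Sigma_W$, a left half-plane. An \textbf{arrow} from $z$ to $z'$ is a leaf path from $e^z$ to $e^{z'}$. Its \textbf{class} is the element of $\pi_1(\B^*)$ obtained by closing it with the image of the segment $[z',z]$. Classes multiply under concatenation and are constant in continuous families. The lifts of $g$ are arrows $z\to g(z)=z+O(e^{\re z})$, all of the same class.

\begin{lem}\label{lem:T}
On some half-strip there is a holomorphic family of arrows of trivial class
\[
z\to T(z)=z+i\tau+O(e^{\alpha\re z}),\qquad\tau\in\R,\ \alpha>0,
\]
whose size tends to $0$ as $\re z\to-\infty$, and for which one of the following holds.
\begin{enumerate}
\item The arrows lie in $W$ and cover $a^m$, for some $m\neq0$.
\item The wall $W$ is $\pi_1$-injective in $\B^*$, $\tau\ne0$, and the arrows lie on the side of $W$ opposite to $R_D$.
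\end{enumerate}
\end{lem}

\begin{proof}
Suppose $\pi_1(W)\to\pi_1(\B^*)$ has a non-trivial kernel. The meridian of $D$ has infinite order, so the kernel contains an element projecting to some $a^m$ with $m\ne0$. Take the lifts of $a^m$, and choose the determination of $T$ for which the class is trivial. This gives (1).

Suppose now that $W$ is $\pi_1$-injective. Then $p$ is convergent, for otherwise the side of $W$ containing $p$ would have a cyclic fundamental group. At $p$ we thus have $d\log y=(1+O(1/u))\,du$.

Fix $r_0\ll r$. Start from $(u_0,r_0)$, with $u_0$ large and $|\arg u_0|<\pi/4$, near a chosen saddle ray. Lift one positive turn around the boundary of the rectangle $|\re u|\le\re u_0$, $|\im u|\le2\re u_0$. Since $\int|du|/|u|$ is bounded,
\[
\log(y/r_0)=u-u_0+O(1)
\]
along the way. So $|y|=O(r_0)$ throughout, and $\log(y/r_0)=O(1)$ at the end. Continue in the leaf along a straight segment in the variable $\log y$, until $\log(y/r_0)=0$. This changes $u$ by $O(1)$.

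We obtain a continuous family of leaf paths in $\{|y|<r\}$, of size tending to $0$; they are immovable paths in the sense of \cite{Tey}. On the transversal $\{y=r_0\}$, with $z=\log x$, they induce the holomorphic map
\[
z\mapsto z-2\pi i/k+O(e^{k\re z})
\]
on a half-strip. The total variation of $\log y$ is zero, so each path is homotopic in $B_p$ to the corresponding segment of the transversal.

It remains to carry this family to $\Sigma_W$ along the chain. In logarithmic coordinates, a regular holonomy has the form $z\mapsto z+c+O(e^{\re z})$. To cross a saddle \eqref{eq:nd}, start from $(1,e^{w})$ with $\im w$ bounded and $\re w\to-\infty$. Follow the leaf over the segment $[w,0]$ in the variable $\log y$. Along it $|x|$ decreases at a definite rate, so $xy=O(e^{\alpha'\re w})$ for some $\alpha'>0$. Since $xy\mid a$, we arrive on $\{y=1\}$ with
\[
\log x=-w/\lambda+O(|w|e^{\alpha'\re w}).
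\]
Hence the whole transport has the form $z\mapsto\sigma z+c+O(e^{\alpha\re z})$ on every half-strip, with $\sigma>0$. It is realized by a continuous family of leaf paths of size tending to $0$. Conjugating by it gives (2), with $\tau=-2\pi\sigma/k$.
\end{proof}

\subsection{Proof of Theorem B}

On a half-strip put $g_1=T^{-1}gT$. This family of arrows has the same class as $g$, and $g_1(z)=z+O(e^{\alpha\re z})$ after decreasing $\alpha$. So
\[
A_1=g_1^{-1}g\qquad\text{and}\qquad A_2=g_1^{-2}g^2
\]
have trivial class and satisfy the hypothesis of Lemma~\ref{lem:fix}. As words in the free group on $g$ and $g_1$ they do not commute, so they freely generate a free group.

Lemma~\ref{lem:fix} gives a non-trivial word $\omega$ in $A_1,A_2$ with a fixed point. The corresponding arrows form an arbitrarily small leaf loop $\gamma$. Its class is trivial, so it is null-homotopic in $\B^*$.

Suppose $\gamma$ is null-homotopic in its leaf of $M_\eps$. It then lifts to a closed curve in the plane $\hat L$. By Lemma~\ref{lem:circles}, the walls bounding $P_D$ lift to lines only. So each component of the preimage of $P_D$ in $\hat L$ is simply connected, and any closed curve in it has trivial image in $G_D$.

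In case (1) of Lemma~\ref{lem:T}, $\gamma$ lies in $R_D$. Its image in $G_D$ is a non-trivial word in $g$ and $a^{-m}ga^m$. This contradicts \eqref{eq:free}.

In case (2), write $\omega$ in the letters $g$ and $g_1$. The two exponent sums are opposite, so $\omega$ is not conjugate to a power of $g$ or of $g_1$. After cyclic reduction, $\gamma$ is therefore a cyclic succession of syllables in which powers $g^j$, $j\ne0$, alternate with letters $T^{\pm1}$. The two kinds of syllables lie on opposite sides of $W$.

The lines over $W$ cut $\hat L$ into regions arranged along a tree, and a closed path in a tree backtracks. So some syllable has both endpoints on the same line. It is then homotopic in the leaf to an arc of $W$.
\begin{itemize}
\item If the syllable is $g^j$, then $g^j\in\langle a\rangle$ in $G_D$. This contradicts \eqref{eq:free}.
\item If it is $T^{\pm1}$, the arc and the image of a segment $[z,T(z)]$ form a loop in $W$ which is null-homotopic in $\B^*$, hence in $W$. Its projection to the base circle shows that the arc is constant, and then $T(z)=z$. This is impossible far to the left, because $\tau\ne0$.
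\end{itemize}
So $\gamma$ is not null-homotopic in its leaf. This proves Theorem~B, and Theorem~C follows.\qed

\section{Examples}\label{sec:ex}

It is suggested in \cite[\S7]{Tey} that some foliations which are not strongly presentable should be incompressible, for instance when the reduction has only one saddle-node. Our first example confirms that such foliations exist. The second shows that a single saddle-node, even a convergent one, can be enough for compressibility. Both are reduced by one blow-up, with divisor $D$. We use the charts $y=tx$ and $x=sy$.

\subsection{A presentable foliation that is not strongly presentable}

The vector field
\[
x(y+x^2)\,\partial_x+y(x+y)\,\partial_y
\]
becomes, after division,
\[
x(t+x)\,\partial_x+t(1-x)\,\partial_t
\qquad\text{and}\qquad
y(1+s)\,\partial_y-s^2(1-sy)\,\partial_s .
\]
There are two singular points. At $t=0$ there is a saddle-node whose strong separatrix is $D$, and at $s=0$ a saddle-node whose weak separatrix is $D$. The first prevents strong presentability. Since $v(D)=2$, both are terminal, and the foliation is presentable by Theorem~A.

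\subsection{A compressible foliation with a single saddle-node}

The vector field
\[
x(2x^2-y)\,\partial_x+y(2x+y)\,\partial_y
\]
becomes, after division,
\[
x(2x-t)\,\partial_x+2t(1+t-x)\,\partial_t
\qquad\text{and}\qquad
y(1+2s)\,\partial_y-2s(1+s-s^2y)\,\partial_s .
\]
At $t=0$ there is a convergent saddle-node whose strong separatrix is $D$. The points $t=-1$ and $s=0$ are saddles of index $-1/2$. Since $v(D)=3$, the saddle-node is not terminal, and the foliation is compressible by Theorem~B.

\end{document}
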